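\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\newcommand{\Fs}{{\mathcal F}_{s}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Linear operators sending projections to projections]
{Linear operators sending rank $k$ projections to rank $m$ projections: a Wigner type theorem with the exact dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $H'$ be complex Hilbert spaces. We study linear operators $L$ between their spaces of finite rank self-adjoint operators which take all projections of rank $k$ to projections of rank $m$. If $H$ is infinite-dimensional, we prove that
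$$L(A)=U_{1}AU_{1}^{*}+\dots+U_{r}AU_{r}^{*}+k^{-1}\tr(A)P,$$
where each $U_{i}$ is a linear or conjugate-linear isometry and $P$ is a projection. This removes both additional hypotheses from a theorem of Pankov. If $\dim H=n\ge 3$ is finite, then all such $L$ are of this form precisely when $n>k+m$ and $(n,k,m)$ is not one of the triples $(2l+2,1,2l)$. For $2\le k\le n-2$ we also describe all $L$ with $m<n$.
\end{abstract}

\maketitle

\section{Introduction}
A projection of rank $k$ on a complex Hilbert space $H$, divided by $k$, is the quantum state spread uniformly over a $k$-dimensional subspace. For $k=1$ these are the pure states. We write $\PP_{k}(H)$ for the set of rank $k$ projections. If $0<k<\dim H$, then its real linear span is the space $\Fs(H)$ of all self-adjoint operators of finite rank.

According to Wigner's theorem, a transformation of $\PP_{1}(H)$ which leaves $\tr(PQ)$ unchanged comes from a linear or conjugate-linear isometry. Moln\'ar \cite{Molnar} and Geh\'er \cite{Geher} found versions of this theorem for $\PP_{k}(H)$. Their proofs begin by extending the transformation linearly to $\Fs(H)$, and linearity was later taken as the starting point in \cite{ACh,SChM,Stormer}. This leads to the problem of describing the linear operators $L:\Fs(H)\to\Fs(H')$ such that
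\begin{enumerate}
\item[(L1)] $L(\PP_{k}(H))\subset\PP_{m}(H')$.
\end{enumerate}
Pankov \cite[Theorem 2]{Pankov} solved it for infinite-dimensional $H$ under two further hypotheses:
\begin{enumerate}
\item[(L2)] $L$ is injective on $\PP_{k}(H)$,
\item[(L3)] $\dim(\im L(P)\cap\im L(Q))\ge m-k$ for all $P,Q\in\PP_{k}(H)$.
\end{enumerate}
In that situation $L$ is built from one isometry and one fixed projection. Without these hypotheses, the case $k=m=1$ is treated by Pankov and Plevnik \cite{PP}, and the cases $k=m$ and $\dim H=2$ by Plevnik \cite{Plevnik}. The latter paper also gives finite-dimensional examples with large $m$ which suggest that the general problem is complicated.

We solve the problem for infinite-dimensional $H$, for all $k$ and $m$, assuming only (L1). The answer involves several isometries, and for $k=1$ their images need not be orthogonal. We then find exactly those finite dimensions in which the answer is the same. For $2\le k\le n-2$, where $n=\dim H$, we go further and describe all operators with $m<n$; this range includes the case $m=k$ of \cite{Plevnik}.

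Our proofs do not use Grassmann graphs. We look instead at the vectors $u\in H'$ annihilated by some $L(P)$, and at the set of all $P$ for which $L(P)u=0$. One idea is borrowed from the theory of quadratic maps between spheres \cite{Wood,Yiu}: the fibres of such a map are great spheres, and its derivative along a fibre is a nonsingular bilinear map. We also use Motzkin's theorem on nearest points and the structure theorem for Jordan homomorphisms.

\section{Results}
Throughout, $n=\dim H\ge 3$, and $k<n$ and $m$ are positive integers. The set of $k$-dimensional subspaces of $H$ is denoted by $\GG_{k}(H)$, and $P_{X}$ is the projection on $X$. An {\it isometry} is always linear or conjugate-linear, unless we call it real. For an isometry $U$ we put $L_{U}(A)=UAU^{*}$.

\begin{exmp}\label{ex1}{\rm
Let $U_{1},\dots,U_{r}:H\to H'$ be isometries, $r\ge 0$, and let $W\subset H'$ be a finite-dimensional subspace. Suppose that $U_{1}(X),\dots,U_{r}(X),W$ are mutually orthogonal for each $X\in\GG_{k}(H)$. Then
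\begin{equation}\label{std}
L(A)=L_{U_{1}}(A)+\dots+L_{U_{r}}(A)+k^{-1}\tr(A)P_{W}
\end{equation}
satisfies (L1) with $m=rk+\dim W$. We call such operators {\it standard} (for the rank $k$), and refer to the last summand as a {\it constant term}.

By polarization, the orthogonality condition has the following meaning. Each $U_{i}(H)$ is orthogonal to $W$. For $i\ne j$ we have $U_{i}(H)\perp U_{j}(H)$, except when $k=1$ and exactly one of $U_{i},U_{j}$ is linear. In that case the requirement is only that the form $\langle U_{i}x,U_{j}y\rangle$ be skew-symmetric. For instance, if $J$ is anti-unitary and $J^{2}=-\Id$, then $L_{\Id}+L_{J}$ is standard with $k=1$, $m=2$. It is neither injective nor constant on $\PP_{1}(H)$.
}\end{exmp}

\begin{exmp}\label{ex2}{\rm
For finite $n$, the operator $L^{\perp}_{k}(A)=k^{-1}\tr(A)\Id-A$ takes $P_{X}$ to $P_{X^{\perp}}$ for all $X\in\GG_{k}(H)$, and its inverse is $L^{\perp}_{n-k}$. Enlarging the target space and adding a constant term, we obtain operators satisfying (L1) and (L2) for every $m\ge n-k$.
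}\end{exmp}

\begin{exmp}\label{ex3}{\rm
Let $n=2l+2$ and let $J$ be as in Example \ref{ex1}. The Breuer--Hall map \cite{Breuer,Hall}
$$A\mapsto \tr(A)\Id-A-JAJ^{*}$$
satisfies (L1) with $k=1$ and $m=2l$.
}\end{exmp}

The first two theorems are our main results.

\begin{theorem}\label{th1}
If $H$ is infinite-dimensional, then every linear operator $L:\Fs(H)\to\Fs(H')$ satisfying {\rm (L1)} is standard.
\end{theorem}

\begin{theorem}\label{th2}
Let $k+m<n<\infty$ and let $L$ satisfy {\rm (L1)}. Then at least one of the following holds:
\begin{enumerate}
\item[$\bullet$] $L$ is standard,
\item[$\bullet$] $k=1$, $m$ is even, $n=m+2$ and {\rm (L2)} fails.
\end{enumerate}
\end{theorem}

The operators of Examples \ref{ex2} and \ref{ex3} are not standard, and so the range of dimensions is exact.

\begin{cor}\label{cor}
Fix $n,k,m$ and let $H'$ be arbitrary. All operators satisfying {\rm (L1)} and {\rm (L2)} are standard if and only if $n>k+m$. All operators satisfying {\rm (L1)} are standard if and only if $n>k+m$ and $(n,k,m)$ is not of the form $(2l+2,1,2l)$.
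\end{cor}

For $k\ge 2$, Theorem \ref{th2} is a consequence of a description valid in a wider range.

\begin{theorem}\label{th3}
Let $2\le k\le n-2$ and $m<n<\infty$. If $L$ satisfies {\rm (L1)}, then $L$ is standard, or $L=L'L^{\perp}_{k}$ where $L'$ is standard for the rank $n-k$.
\end{theorem}

\begin{exmp}{\rm
The conclusion of Theorem \ref{th3} fails for every $m\ge n$. Take $L(A)=A\oplus L^{\perp}_{k}(A)$, a special case of a construction in \cite{Plevnik}, and add a constant term of rank $m-n$. Standard operators preserve positivity, while $L$ and $LL^{\perp}_{n-k}$ do not.
}\end{exmp}

Under (L3) no bound on $m$ is needed, and Pankov's theorem extends to finite dimensions as follows.

\begin{theorem}\label{th4}
Let $n\ge 2k$ and let $L$ satisfy {\rm (L1)} and {\rm (L3)}. Then $L$ is standard with $r\le 1$, or $n$ is finite and $L=L'L^{\perp}_{k}$ where $L'$ is standard for the rank $n-k$ with $r=1$.
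\end{theorem}

\begin{rem}{\rm
We do not classify the non-standard operators for the exceptional triples $(2l+2,1,2l)$. We do not know whether Example \ref{ex3} is the only one up to isometries.
}\end{rem}

\section{Preliminary}
Inner products are linear in the first variable, and $xy^{*}$ is the operator $v\mapsto\langle v,y\rangle x$. We extend $L$ complex-linearly to all operators of finite rank, so that $L(A^{*})=L(A)^{*}$. If (L1) holds, then $E_{X}$ denotes the image of $L(P_{X})$ for $X\in\GG_{k}(H)$. We often use the fact that the kernels and images in a smooth family of matrices of constant rank vary smoothly.

\subsection{Standard operators}
Let $L^{+}$ be a $*$-homomorphism between the algebras of finite rank operators on $H$ and $H'$. Fix a unit vector $e$ and an orthonormal basis $(v_{i})$ of $\im L^{+}(ee^{*})$. Then $U_{i}x=L^{+}(xe^{*})v_{i}$ defines linear isometries with mutually orthogonal images, and $L^{+}=\sum L_{U_{i}}$ on $\Fs(H)$. For a $*$-anti-homomorphism $L^{-}$ the same is true with the conjugate-linear isometries $U_{i}x=L^{-}(ex^{*})v_{i}$. A sum of projections is a projection only if the summands are mutually orthogonal. Hence an operator satisfying (L1) is standard if and only if
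\begin{equation}\label{pm}
L(A)=L^{+}(A)+L^{-}(A)+k^{-1}\tr(A)P_{W}
\end{equation}
for some $L^{+},L^{-}$ of these two kinds and some $W$. For the same reason, the orthogonality condition of Example \ref{ex1} follows from \eqref{std} and (L1).

\begin{lemma}\label{jordan}
Let $n$ be finite. If $L$ takes any two orthogonal rank one projections to mutually orthogonal projections, then $L$ is a sum of operators $L_{U_{i}}$.
\end{lemma}

\begin{proof}
The spectral theorem gives $L(A^{2})=L(A)^{2}$ on $\Fs(H)$, so $L$ is a Jordan $*$-homomorphism. Every Jordan $*$-homomorphism between full matrix algebras is the sum of a $*$-homomorphism and a $*$-anti-homomorphism; see \cite{JR} and \cite[Theorem 3.3]{Stormer65}.
\end{proof}

\begin{lemma}\label{unique}
If $2k<n<\infty$ and $L$ is standard, then $L^{+},L^{-},W$ in \eqref{pm} are determined by $L$, and $W=\bigcap_{X}E_{X}$.
\end{lemma}

\begin{proof}
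Suppose that $v\perp W$ lies in every $E_{X}$. Averaging $v=L(P_{X})v$ over $X$, we get $v=\frac{k}{n}(L^{+}(\Id)+L^{-}(\Id))v$. Both $L^{\pm}(\Id)$ are projections, so $v=0$. This determines $W$ and $L_{0}=L^{+}+L^{-}$.

Let $U_{i}$ be the linear and $U'_{j}$ the conjugate-linear isometries in \eqref{std}. For orthonormal $x,z$ we have
$$L_{0}(xz^{*})v=\sum_{i}\langle v,U_{i}z\rangle U_{i}x+\sum_{j}\langle v,U'_{j}x\rangle U'_{j}z.$$
This vanishes for $v\in\im L^{+}(xx^{*})$. For $v\in\im L^{-}(xx^{*})$ the two sums have norms $\|L^{+}(zz^{*})v\|$ and $\|v\|$, so they cancel only if $v\in\im L^{+}(zz^{*})$. If $v\ne 0$, this cannot happen for two orthogonal choices of $z$. Thus $\im L^{+}(xx^{*})$ consists of those $v\in\im L_{0}(xx^{*})$ which are annihilated by all $L_{0}(xz^{*})$, $z\perp x$. This determines $L^{+}$.
\end{proof}

\subsection{The operators $T_{u}$}
Let $n$ be finite and let $L$ satisfy (L1). The subspaces $E_{X}$ span a finite-dimensional space, and we take this space for $H'$. Put $W=\bigcap_{X}E_{X}$. Subtracting $k^{-1}\tr(A)P_{W}$ from $L(A)$, we obtain an operator into $\Fs(W^{\perp})$ which satisfies (L1) with $m-\dim W$ in place of $m$. This operation also preserves (L3). So it suffices to prove the finite-dimensional statements for {\it reduced} operators, that is, when
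$$m\ge 1,\qquad \sum_{X}E_{X}=H',\qquad \bigcap_{X}E_{X}=0.$$

For $u\in H'$ define $T_{u}\in\Fs(H)$ by $\tr(T_{u}A)=\langle L(A)u,u\rangle$. Then
\begin{equation}\label{Tu}
\tr(T_{u}P_{X})=\|L(P_{X})u\|^{2}\qquad\mbox{for all } X\in\GG_{k}(H).
\end{equation}
Let $\lambda_{1}\le\dots\le\lambda_{n}$ be the eigenvalues of $T_{u}$, and let $\rho(u)$ be the number of pairs $(i,j)$ such that $i\le k<j$ and $\lambda_{i}<\lambda_{j}$. The set
$$\Sigma=\bigcup_{X}E_{X}^{\perp}$$
is closed and invariant under multiplication by scalars. If $L$ is reduced, then $\Sigma$ spans $H'$ and $T_{u}\ne 0$ for $u\ne 0$.

\begin{lemma}\label{count}
If $u\in\Sigma$, then $\lambda_{1}+\dots+\lambda_{k}=0$ and $\rho(u)\le m$. If, in addition, $\rho(u)=m$, then $u$ is an interior point of $\Sigma$. If $\Sigma=H'$, then $\rho(u)=m$ for some $u$.
\end{lemma}

\begin{proof}
Let $u\perp E_{X}$. The function \eqref{Tu} attains its minimum $0$ at $X$. So there is an orthonormal basis with $T_{u}e_{i}=\lambda_{i}e_{i}$ such that $e_{1},\dots,e_{k}$ span $X$. Take a smooth curve $P(t)$ in $\PP_{k}(H)$ starting at $P_{X}$ with an arbitrary tangent vector
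$$N=\sum_{i\le k<j}(c_{ij}e_{j}e_{i}^{*}+\overline{c_{ij}}\,e_{i}e_{j}^{*}).$$
The terms of order $t^{2}$ in \eqref{Tu} give
$$\|L(N)u\|^{2}=\sum_{i\le k<j}(\lambda_{j}-\lambda_{i})|c_{ij}|^{2}.$$
Hence $N\mapsto L(N)u$ has real rank $2\rho(u)$. Differentiating $L(P(t))^{2}=L(P(t))$, we see that $L(N)$ maps $E_{X}^{\perp}$ into $E_{X}$ and $E_{X}$ into $E_{X}^{\perp}$. Therefore $\rho(u)\le m$.

The set $\Sigma$ is the image of the smooth map $\pi(X,v)=v-L(P_{X})v$. If $\pi(X,v)=u$, then the derivative of $\pi$ at $(X,v)$ has the image $E_{X}^{\perp}+\{L(N)u\}_{N}$. It is surjective exactly when $\rho(u)=m$. The last two assertions follow from the submersion theorem and Sard's theorem.
\end{proof}

\subsection{Normed bilinear maps}
We write $(\cdot,\cdot)$ for the real part of an inner product and $g^{T}$ for the corresponding transpose of a real-linear map $g$.

\begin{lemma}\label{bilinear}
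Let $K,Y,H'$ be finite-dimensional complex Hilbert spaces and let $(x,y)\mapsto g_{x}y$ be a real-bilinear map $K\times Y\to H'$ such that
$$\|g_{x}y\|=\|x\|\,\|y\|\quad\mbox{and}\quad g_{ix}(iy)=g_{x}y.$$
\begin{enumerate}
\item[(A)] For orthonormal $x,z\in K$, the map $j_{zx}=g_{z}^{T}g_{x}$ is conjugate-linear. The subspace $Y_{zx}=g_{x}^{-1}(g_{z}Y)$ is complex and $j_{zx}$-invariant. On it we have $j_{zx}^{2}=-\Id$ and $g_{x}=g_{z}j_{zx}$.
\item[(B)] If $\dim K\ge 3$, then $g_{x}Y\cap g_{z}Y=0$ for some orthonormal $x,z\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A). Put $j=j_{zx}$ and let $I$ be multiplication by $i$ on $Y$. By polarization, $(g_{x}y,g_{z}y)=(g_{ix}y,g_{z}y)=0$. Since $g_{ix}=-g_{x}I$, both $j$ and $jI$ are skew-symmetric. Then $-jI=(jI)^{T}=Ij$. The map $g_{z}g_{z}^{T}$ is the real orthogonal projection on $g_{z}Y$. So $g_{x}y\in g_{z}Y$ is equivalent to $g_{x}y=g_{z}jy$, and also to $j^{T}jy=y$. Thus $Y_{zx}=\ker(j^{2}+\Id)$, and (A) follows.

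(B). Let $x,z,e$ be orthonormal. On $Y_{zx}$ we have $j_{ex}=j_{ez}j_{zx}$. The left side is conjugate-linear and the right side is linear, so $j_{ex}$ vanishes on $Y_{zx}$. Put $z_{t}=z\cos t+e\sin t$ and $j'=j_{z_{t}x}$. For $y\in Y_{zx}$ and $y'\in Y_{z_{t}x}$ we get
$$(y,y')=(j'y,j'y')=\cos t\,(jy,j'y').$$
Applying this also to the pair $jy,j'y'$, we find that $(y,y')=\cos^{2}t\,(y,y')$. The same argument works with any $z_{t'}$ in place of $z$. Hence the subspaces $Y_{z_{t}x}$, $0\le t<\pi$, are mutually orthogonal, and all but finitely many are zero.
\end{proof}

\subsection{Identities for $k=1$}
Let $n$ be finite and let $L$ satisfy (L1) with $k=1$. Put $Q_{x}=L(xx^{*})$ and $E_{x}=\im Q_{x}$. We have $Q_{x}^{2}=\|x\|^{2}Q_{x}$. Fix a unit vector $x$, take $y\perp x$ and put $N=L(yx^{*})$. Substitute $x+ty$ in this identity and compare the coefficients of $t$, $t^{2}$ and $|t|^{2}$:
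$$Q_{x}N+NQ_{x}=N,\qquad N^{2}=0,$$
$$Q_{x}Q_{y}+Q_{y}Q_{x}+NN^{*}+N^{*}N=Q_{y}+\|y\|^{2}Q_{x}.$$
By the first equality, $N$ and $N^{*}$ map each of $E_{x},E_{x}^{\perp}$ into the other. Define operators from $E_{x}^{\perp}$ to $E_{x}$ by
$$A_{y}=L(xy^{*})|_{E_{x}^{\perp}},\qquad B_{y}=L(yx^{*})|_{E_{x}^{\perp}},\qquad D_{y}=A_{y}+B_{y}.$$
They depend on the {\it base point} $x$. The operator $A_{y}$ is conjugate-linear in $y$, the operator $B_{y}$ is linear in $y$, and $B_{y}^{*}=L(xy^{*})|_{E_{x}}$. Polarizing $N^{2}=0$, we get
\begin{equation}\label{anti}
A_{y}^{*}B_{h}=-A_{h}^{*}B_{y},\qquad B_{y}^{*}A_{h}=-B_{h}^{*}A_{y},\qquad B_{y}A_{h}^{*}=-B_{h}A_{y}^{*}
\end{equation}
for all $y,h\perp x$. For $u\in E_{x}^{\perp}$ and $w\in E_{x}$, the third equality gives
\begin{equation}\label{norms}
\begin{aligned}
\langle Q_{y}u,u\rangle&=\|A_{y}u\|^{2}+\|B_{y}u\|^{2}=\|D_{y}u\|^{2},\\
\|y\|^{2}\|w\|^{2}-\langle Q_{y}w,w\rangle&=\|A_{y}^{*}w\|^{2}+\|B_{y}^{*}w\|^{2}=\|D_{y}^{*}w\|^{2}.
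\end{aligned}
\end{equation}

For $K\in\GG_{2}(H)$ put $W(K)=\ker(L(P_{K})-2\,\Id)$ and $V(K)=\ker L(P_{K})$. For every orthonormal basis $x,z$ of $K$,
$$W(K)=E_{x}\cap E_{z},\qquad V(K)=E_{x}^{\perp}\cap E_{z}^{\perp}.$$
In particular, $\dim V(K)=\dim H'-2m+\dim W(K)$. At the base point $x$, formulas \eqref{anti} and \eqref{norms} yield the orthogonal decompositions
\begin{equation}\label{dec}
E_{x}=\im A_{z}\oplus\im B_{z}\oplus W(K),\qquad
E_{x}^{\perp}=\im A_{z}^{*}\oplus\im B_{z}^{*}\oplus V(K).
\end{equation}
The operators $A_{z},B_{z}$ vanish on $V=V(K)$, and their adjoints vanish on $W=W(K)$. So \eqref{anti} shows that, for every $y\perp x$,
\begin{equation}\label{incl}
\begin{aligned}
A_{y}V&\subset\im A_{z}\oplus W,&\qquad B_{y}V&\subset\im B_{z}\oplus W,\\
A_{y}^{*}W&\subset\im A_{z}^{*}\oplus V,&\qquad B_{y}^{*}W&\subset\im B_{z}^{*}\oplus V.
\end{aligned}
\end{equation}

\begin{lemma}\label{section}
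Let $K\in\GG_{2}(H)$ and let $\sigma:K\to H'$ be linear or conjugate-linear. Suppose that $\sigma(x)\in E_{x}\ominus W(K)$ for all $x\ne 0$, or that $\sigma(x)\in E_{x}^{\perp}\ominus V(K)$ for all $x\ne 0$. If $\sigma$ vanishes at one non-zero vector, then $\sigma=0$.
\end{lemma}

\begin{proof}
Let $x,z$ be an orthonormal basis with $\sigma(x)=0$. In the first case, $\sigma(z)=\sigma(z+tx)\in E_{z+tx}$ for all real $t$. Taking $t=0$ and $t\to\infty$, we get $\sigma(z)\in W(K)$, whence $\sigma(z)=0$. The second case is the same.
\end{proof}

\section{Proof of Theorem \ref{th2} for $k=1$}
In this section $L$ is reduced, $k=1$ and $m+2\le n<\infty$. Each $T_{u}$ is positive semidefinite, and its kernel is
$$K_{u}=\{x\in H:Q_{x}u=0\}.$$
For $u\in\Sigma$ we have $\rho(u)=\rk T_{u}$. We call $u\in\Sigma$ {\it regular} if $\rk T_{u}=m$. By Lemma \ref{count} and the semicontinuity of rank, the regular vectors form an open subset of $H'$. On this subset $K_{u}$ varies smoothly.

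\begin{lemma}\label{regular}
Regular vectors exist.
\end{lemma}

\begin{proof}
Suppose not. Then $\dim K_{v}\ge 3$ for all $v\in\Sigma$. We show that each $u\in H'$ has only one nearest point in $\Sigma$.

For a unit vector $x$, the squared distance from $u$ to $E_{x}^{\perp}$ is $\langle T_{u}x,x\rangle$. Let $M$ be the eigenspace of $T_{u}$ for $\lambda_{1}$, and put $q(x)=Q_{x}u$ for unit $x\in M$. The nearest points are the vectors $u-q(x)$, and $\|q(x)\|^{2}=\lambda_{1}$. Define a self-adjoint operator $R_{x}$ on $M$ by
$$\langle R_{x}y,y\rangle=2\lambda_{1}\|y\|^{2}-2(Q_{y}u,q(x)).$$
For unit $y$ this equals $\|q(y)-q(x)\|^{2}$. If $y$ is a unit vector of $K_{u-q(x)}$, then $E_{y}^{\perp}$ contains the nearest point $u-q(x)$, so $y\in M$ and $q(y)=q(x)$. Hence $\dim\ker R_{x}\ge 3$.

Choose $x_{0}$ for which $K=\ker R_{x_{0}}$ has the least dimension. Equip $Y=M\ominus K$ with the inner product defined by $R_{x_{0}}$. For $x\in K$ and $y\in Y$ put $g_{x}y=L(xy^{*}+yx^{*})u$. If $x$ is a unit vector, then $R_{x}=R_{x_{0}}$ and $g_{x}y$ is the derivative of $q$ at $x$ in the direction $y$. It follows that $g$ satisfies the hypotheses of Lemma \ref{bilinear}. Since $q$ is constant on the unit sphere of $K$, the image of its derivative at $x$ is $g_{x}Y$.

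Let $x,z\in K$ be unit vectors and let $x_{t}$ be a smooth curve of unit vectors in $M$ starting at $x$. For small $t$ the dimension of $\ker R_{x_{t}}$ is constant, by minimality. So there is a smooth curve of unit vectors $z_{t}\in\ker R_{x_{t}}$ starting at $z$. Differentiating $q(x_{t})=q(z_{t})$, we obtain $g_{x}Y\subset g_{z}Y$. Lemma \ref{bilinear}(B) now forces $Y=0$, which means that $q$ is constant.

Motzkin's theorem \cite{Motzkin} says that a closed subset of a Euclidean space is convex if every point of the space has a unique nearest point in it. Hence $\Sigma$ is convex. Being invariant under scalars, it is a subspace, and so $\Sigma=H'$. Then Lemma \ref{count} provides a regular vector, a contradiction.
\end{proof}

For a regular $u$ we equip $Y=K_{u}^{\perp}$ with the inner product defined by $T_{u}$ and put
\begin{equation}\label{g}
g_{x}y=L(xy^{*}+yx^{*})u,\qquad x\in K_{u},\ y\in Y.
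\end{equation}
For unit $x$ we have $g_{x}y=A_{y}u+B_{y}u$. By \eqref{norms}, Lemma \ref{bilinear} applies to $g$. As $\dim Y=m$, the map $g_{x}$ is a real isometry of $Y$ {\it onto} $E_{x}$.

We say that $K\in\GG_{2}(H)$ is {\it good} if $W(K)=0$ and $V(K)$ contains a regular vector.

\begin{lemma}\label{good}
If there is a good subspace, then $L$ is standard.
\end{lemma}

\begin{proof}
The condition $W(K)=0$ is open, and $V(K)$ varies continuously where it holds. So the good subspaces form an open subset of $\GG_{2}(H)$.

Let $K$ be good, let $u\in V(K)$ be regular, and let $x,z$ be an orthonormal basis of $K$. By \eqref{incl}, $A_{y}u\perp B_{h}u$ for all $y,h\perp x$. If $u'\in E_{x}^{\perp}$ is close to $u$, then $u'$ is regular and $K_{u'}$ contains a good subspace through $x$. Thus $\langle A_{y}u',B_{h}u'\rangle=0$ on an open subset of $E_{x}^{\perp}$, and therefore $B_{h}^{*}A_{y}=0$. In other words, the subspaces
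$$E_{x}^{+}=\sum_{y\perp x}\im A_{y},\qquad E_{x}^{-}=\sum_{y\perp x}\im B_{y},$$
which depend only on ${\mathbb C}x$, are orthogonal. By \eqref{dec}, $E_{x}^{+}=\im A_{z}$ and $E_{x}^{-}=\im B_{z}$. The ranks of $A_{z}$ and $B_{z}$ add up to $m$, so they are locally constant. Hence $E_{x}^{\pm}$ vary smoothly.

Since $g_{x}$ maps $Y$ bijectively on $E_{x}^{+}\oplus E_{x}^{-}$, the complex subspaces
$$Y^{+}=\{y\in Y:L(yx^{*})u=0\},\qquad Y^{-}=\{y\in Y:L(xy^{*})u=0\}$$
satisfy $g_{x}Y^{\pm}=E_{x}^{\pm}$. By Lemma \ref{section}, they do not depend on the unit vector $x\in K$. On each $K\times Y^{\pm}$ the map $g$ is linear in one variable and conjugate-linear in the other. Polarizing $\|g_{x}y\|=\|x\|\,\|y\|$, we see that $E_{x}^{+}\perp E_{z}^{+}$ and $E_{x}^{-}\perp E_{z}^{-}$, and that
$$F^{\pm}(x):=\|x\|^{2}P_{E_{x}^{\pm}}=\sum_{i}(g_{x}y_{i})(g_{x}y_{i})^{*}\qquad (0\ne x\in K),$$
where $(y_{i})$ is an orthonormal basis of $Y^{\pm}$.

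The non-zero vectors lying in good subspaces form an open set. Let ${\mathcal O}$ be one of its connected components. The functions $F^{\pm}$ are smooth on ${\mathcal O}$ and quadratic on each good subspace. So their third derivatives at any $x\in{\mathcal O}$ vanish in an open set of directions, and hence in all directions. Thus $F^{\pm}$ are polynomials on ${\mathcal O}$. As $F^{\pm}(cx)=|c|^{2}F^{\pm}(x)$, there are linear operators $L_{\pm}$ with $F^{\pm}(x)=L_{\pm}(xx^{*})$ on ${\mathcal O}$. Clearly $L=L_{+}+L_{-}$.

For a non-empty open set of orthonormal pairs $(x,z)$, the operators $L_{+}(xx^{*})$ and $L_{+}(zz^{*})$ are mutually orthogonal projections. The orthonormal pairs form a connected real-analytic manifold, so this holds for all of them. The same applies to $L_{-}$, and Lemma \ref{jordan} completes the proof.
\end{proof}

If $n\ge m+3$, then $\dim K_{u}\ge 3$ for a regular $u$. Lemma \ref{bilinear}(B), applied to \eqref{g}, gives a good subspace, and $L$ is standard. Only this case is needed for Theorem \ref{th1}.

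For the rest of the section $n=m+2$. Then $\dim K_{u}=2$ for all regular $u$. Let $s$ be the least value of $\dim W(K_{u})$ for regular $u$, and let $\Omega$ be the open set of regular vectors where it is attained. Fix $u\in\Omega$ and write $K=K_{u}$, $W=W(K)$, $V=V(K)$.

Let $x,z$ be any orthonormal basis of $K$ and put $j=j_{zx}$. By Lemma \ref{bilinear}(A), the subspace $Y_{1}=g_{x}^{-1}W$ is complex and $j$-invariant, and $g_{z}Y_{1}=W$. Since
$$g_{\alpha x+\beta z}h=g_{x}(\bar\alpha h)+g_{z}(\bar\beta h),$$
it does not depend on the choice of $x$. Its orthogonal complement $Y_{0}$ in $Y$ satisfies $g_{x}Y_{0}=E_{x}\ominus W$. For $h\in Y$ define operators from $V$ to $W$ by
$$a_{h}^{x}=P_{W}L(xh^{*})|_{V},\qquad b_{h}^{x}=P_{W}L(hx^{*})|_{V},\qquad d_{h}^{x}=a_{h}^{x}+b_{h}^{x}.$$
By \eqref{anti} and \eqref{incl},
\begin{equation}\label{ab}
(a_{h}^{x})^{*}b_{h}^{x}=0,\qquad b_{h}^{x}(a_{h}^{x})^{*}=0.
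\end{equation}

For $v\in H'$ and small real $t$, the subspace $K_{u+tv}$ has a unique basis $x_{t}\in x+Y$, $z_{t}\in z+Y$. A dot will denote the derivative at $t=0$. Differentiating $Q_{x_{t}}(u+tv)=Q_{z_{t}}(u+tv)=0$, we get
\begin{equation}\label{move}
g_{x}\dot x=-Q_{x}v,\qquad g_{z}\dot z=-Q_{z}v.
\end{equation}
The map $v\mapsto(Q_{x}v,Q_{z}v)$ has rank $2m-s$. So its image consists of all pairs in $E_{x}\times E_{z}$ whose two entries have the same projection on $W$.

\begin{lemma}\label{d}
We have $a_{y}^{x}=b_{y}^{x}=0$ for $y\in Y_{0}$. For $h\in Y_{1}$ we have $a_{h}^{x}=b_{jh}^{z}$ and $b_{h}^{x}=a_{jh}^{z}$.
\end{lemma}

\begin{proof}
Let $h,h'\in Y$ satisfy $P_{W}g_{x}h=P_{W}g_{z}h'$. Choose $v$ such that $\dot x=h$ and $\dot z=h'$. The dimension of $V(K_{u+tv})$ is constant, so any $p\in V$ is the initial point of a smooth curve $p_{t}\in V(K_{u+tv})$. Differentiate $Q_{x_{t}}p_{t}=Q_{z_{t}}p_{t}=0$ and project on $W$:
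$$d_{h}^{x}p=-P_{W}\dot p=d_{h'}^{z}p.$$
It remains to apply this to the pairs $(y,0)$ and $(h,jh)$, and to separate the linear and conjugate-linear parts.
\end{proof}

In particular, the real vector space ${\mathcal D}=\{d_{h}^{x}:h\in Y_{1}\}$ is the same for $x$ and $z$. As $d_{h}^{\alpha x+\beta z}=d^{x}_{\bar\alpha h}+d^{z}_{\bar\beta h}$, it is the same for all unit vectors of $K$. The evaluation $d\mapsto du$ is a real isomorphism of ${\mathcal D}$ on $W$.

\begin{lemma}\label{W}
For every unit base point $x\in K$ and every $y\in Y_{0}$ we have $D_{y}^{*}W=0$.
\end{lemma}

\begin{proof}
Passing to the conjugate Hilbert space of $H$ interchanges $A_{y}$ and $B_{y}$. So it suffices to prove that $W$ coincides with
$$W_{0}=\{w\in W:L(xy^{*})w=0\ \mbox{ for all }x\in K,\ y\in Y_{0}\}.$$

{\it Step 1.} By \eqref{incl} and Lemma \ref{d}, $A_{y}V\subset\im A_{z}$ and $B_{y}V\subset\im B_{z}$ for $y\in Y_{0}$. The map $y\mapsto A_{y}u+B_{y}u$ is a bijection of $Y_{0}$ on $\im A_{z}\oplus\im B_{z}$. Hence
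\begin{equation}\label{onto}
\im A_{z}=\{A_{y}u:y\in Y_{0}\},\qquad \im B_{z}=\{B_{y}u:y\in Y_{0}\},
\end{equation}
and $Y_{0}$ is spanned by vectors $y$ with $A_{y}u=0$ or $B_{y}u=0$. If $A_{y}u=0$, then \eqref{anti} and \eqref{onto} give $B_{y}^{*}A_{z}=0$. If $B_{y}u=0$, then they give $A_{y}^{*}B_{z}=0$, which is equivalent to $B_{y}^{*}A_{z}=0$ by \eqref{anti}. Thus $B_{y}^{*}$ vanishes on $\im A_{z}$ for all $y\in Y_{0}$. Together with \eqref{incl} and \eqref{anti}, this shows that at every base point $x\in K$
\begin{equation}\label{key}
L(xy^{*})a_{h}^{x}v=B_{y}^{*}A_{h}v=-B_{h}^{*}L(xy^{*})v\qquad(y\in Y_{0},\ h\in Y,\ v\in V).
\end{equation}

{\it Step 2.} Let ${\mathcal C}$ be the complex span of the operators $a_{h}^{x}$ for all $h\in Y$ and all unit $x\in K$. By Lemma \ref{d}, it contains every $b_{h}^{x}$, and so contains ${\mathcal D}$. We claim that
\begin{equation}\label{rigid}
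c\in{\mathcal C},\ cu\in W_{0}\quad\Longrightarrow\quad cV\subset W_{0}.
\end{equation}
Take $y\in Y_{0}$ and $v\in V$. By \eqref{onto}, there is $y'\in Y_{0}$ such that $L(xy^{*})v=L(xy'^{*})u$ for one unit $x\in K$. By Lemma \ref{section}, this holds for all $x\in K$. For $c\in{\mathcal C}$ consider the linear map
$$\sigma_{c}(e)=L(ey^{*})cv-L(ey'^{*})cu,\qquad e\in K.$$
For unit $e$ we have $\sigma_{c}(e)\in E_{e}^{\perp}\ominus V$, since $b_{y}^{e}=b_{y'}^{e}=0$. If $c=a_{h}^{x}$, then $\sigma_{c}(x)=0$ by \eqref{key}, and $\sigma_{c}=0$ by Lemma \ref{section}. By linearity, $\sigma_{c}=0$ for all $c\in{\mathcal C}$. This proves \eqref{rigid}.

Let $\Pi$ be the projection on $W\ominus W_{0}$. Since ${\mathcal D}u=W$, it follows from \eqref{rigid} that $\Pi{\mathcal C}=\Pi{\mathcal D}$.

{\it Step 3.} Fix $x$ and omit it from the notation. We show that
\begin{equation}\label{ranks}
\rk\Pi d_{h}=\rk\Pi a_{h}+\rk\Pi b_{h}\qquad(h\in Y_{1}).
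\end{equation}
By \eqref{ab}, $(\Pi b_{h})(\Pi a_{h})^{*}=0$. In particular, $\Pi d_{h}=0$ implies $\Pi a_{h}=\Pi b_{h}=0$, so $Y'=\{h\in Y_{1}:\Pi d_{h}=0\}$ is a complex subspace. By \eqref{rigid}, $Y'=g_{x}^{-1}W_{0}$. For $v\in V$ close to $u$, the map $h\mapsto d_{h}v$ is a bijection of $Y_{1}$ on $W$. It sends $Y'$ into $W_{0}$, and hence onto $W_{0}$. Therefore
$$\|\Pi d_{h}v\|=\min_{h'\in Y'}\|d_{h+h'}v\|.$$
By the first equality in \eqref{ab}, the right side does not change when $h$ is replaced by $e^{it}h$. Since $d_{e^{it}h}=e^{-it}a_{h}+e^{it}b_{h}$, we get $\Pi a_{h}v\perp\Pi b_{h}v$. This holds for an open set of $v\in V$, so $(\Pi a_{h})^{*}(\Pi b_{h})=0$. The two orthogonality relations give \eqref{ranks}.

{\it Step 4.} Suppose that $\Pi\ne 0$. Choose $d\in{\mathcal D}$ for which $\Pi d$ has the least non-zero rank. For each unit $x\in K$ we have $d=d^{x}_{h(x)}$, where $h(x)=g_{x}^{-1}(du)$ is continuous in $x$. The operators $\Pi a^{x}_{h(x)}$ and $\Pi b^{x}_{h(x)}$ belong to $\Pi{\mathcal C}=\Pi{\mathcal D}$. By \eqref{ranks}, exactly one of them is zero. The unit sphere of $K$ is connected, so it is the same one for all $x$. But $h(z)=jh(x)$, and Lemma \ref{d} shows that the two operators are interchanged when $x$ is replaced by $z$. This contradiction proves that $W_{0}=W$.
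\end{proof}

\begin{lemma}\label{s}
Either $s=0$ or $s=m$.
\end{lemma}

\begin{proof}
Suppose that $0<s<m$. Let $S=S(u)$ be the kernel of the positive semidefinite form $y\mapsto s\|y\|^{2}-\tr(P_{W}Q_{y})$ on $H$. It contains $K$. By \eqref{norms} and Lemma \ref{W},
$$S\cap Y=\{y\in Y:D_{y}^{*}W=0\}=Y_{0}.$$
Thus $S=K\oplus Y_{0}$ has dimension $n-s\ge 3$, and $u\mapsto S(u)$ is a smooth map of $\Omega$ to $\GG_{n-s}(H)$. Its derivative at $u$ in the direction $v$ is a complex-linear map $\Lambda_{v}:S\to H/S$. Identifying $H/S$ with $Y_{1}$, we deduce from \eqref{move} that
\begin{equation}\label{Lambda}
\Lambda_{v}x=-g_{x}^{-1}P_{W}v,\qquad \Lambda_{v}z=j\Lambda_{v}x.
\end{equation}

We check that $\Lambda_{v}=0$ for $v\in W^{\perp}=E_{x}^{\perp}+E_{z}^{\perp}$. By symmetry, we may take $v\in E_{x}^{\perp}$. Then $x_{t}=x$ and $\dot z\in Y_{0}$. A smooth curve $w_{t}\in W(K_{u+tv})$ lies in $E_{x}$ and satisfies $D_{z_{t}}^{*}w_{t}=0$. Lemma \ref{W} gives $D_{z}^{*}\dot w=-D_{\dot z}^{*}w_{0}=0$, so $\dot w\in W$. Hence $P_{W}$ has zero derivative in the direction $v$. The same is then true for the form defining $S$, and for $S$ itself.

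In view of \eqref{Lambda}, the kernel of $v\mapsto\Lambda_{v}$ is exactly $W^{\perp}$. This holds at every point of $\Omega$, so $u\mapsto S(u)$ has constant real rank $2s$. By the constant rank theorem, its level set near $u$ is a manifold ${\mathcal M}$ with the tangent space $W^{\perp}$ at $u$, and the image ${\mathcal L}=\{\Lambda_{v}:v\in H'\}$ of the derivative is the same at all points of ${\mathcal M}$. By \eqref{move}, the pair $(\dot x,\dot z)$ runs through $Y_{0}\times Y_{0}$ as $v$ runs through $W^{\perp}$. So the subspaces $K_{u'}$, $u'\in{\mathcal M}$, fill a neighbourhood of $K$ in $\GG_{2}(S)$. We may therefore apply \eqref{Lambda} at these points $u'$. It shows that for any orthogonal $x',z'\in S$ close to $x,z$ there is a conjugate-linear bijection of $H/S$ which takes $\Lambda x'$ to $\Lambda z'$ for all $\Lambda\in{\mathcal L}$.

Evaluation at $x$ is a real isomorphism of ${\mathcal L}$ on $H/S$. Define $\iota:{\mathcal L}\to{\mathcal L}$ by $(\iota\Lambda)x=i\Lambda x$, and consider the complex subspaces
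$$S_{\pm}=\{y\in S:(\iota\Lambda)y=\pm i\Lambda y\ \mbox{ for all }\Lambda\in{\mathcal L}\}.$$
We have $x\in S_{+}$. For $x',z'$ as above, $x'\in S_{+}$ if and only if $z'\in S_{-}$. Take a unit vector $e\in S\ominus K$ and a small $\varepsilon>0$, and use the pairs
$$(x,z),\qquad (x,z+\varepsilon e),\qquad (x+\varepsilon e,z),\qquad (x+\varepsilon e-\varepsilon^{2}z,\;z+\varepsilon e).$$
The first two show that $z$ and $z+\varepsilon e$ lie in $S_{-}$. The last two then show that $x+\varepsilon e$ and $x+\varepsilon e-\varepsilon^{2}z$ lie in $S_{+}$. So $z\in S_{+}\cap S_{-}$, that is, $\Lambda z=0$ for all $\Lambda\in{\mathcal L}$. Since $s>0$, this contradicts \eqref{Lambda}.
\end{proof}

If $s=0$, then $K$ is good and $L$ is standard by Lemma \ref{good}. If $s=m$, then $Q_{x}=Q_{z}$, so (L2) fails. In this case the $m$-dimensional space $Y=Y_{1}$ carries a conjugate-linear map $j$ with $j^{2}=-\Id$, and so $m$ is even. This proves Theorem \ref{th2} for $k=1$.

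\section{Proof of the remaining statements}
In the next two lemmas $n$ is finite, $2\le k\le n-2$ and $L$ is reduced. We say that $u\in\Sigma$ is of the {\it first type} if $\lambda_{1}=\lambda_{k+1}$, and of the {\it second type} if $\lambda_{k}=\lambda_{n}$. For a vector of the first type, $T_{u}\ge 0$ and $\rho(u)=k\rk T_{u}$.

Replacing $(L,k)$ by $(LL^{\perp}_{n-k},n-k)$ does not change $\Sigma$, and it replaces $T_{u}$ by $(n-k)^{-1}\tr(T_{u})\Id-T_{u}$. So it interchanges the two types. Both types are closed conditions, no non-zero vector has both, and $\Sigma\setminus\{0\}$ is connected. Consequently,
\begin{itemize}
\item[$(*)$] if every vector of $\Sigma$ has one of the two types, then all of them have the first type for $L$, or all of them have the first type for $LL^{\perp}_{n-k}$.
\end{itemize}

\begin{lemma}\label{first}
Suppose that all vectors of $\Sigma$ are of the first type, and let $r$ be the greatest rank of $T_{u}$, $u\in\Sigma$. If $m<n$ or $r=1$, then $L$ is a sum of $r$ operators $L_{U_{i}}$.
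\end{lemma}

\begin{proof}
We have $1\le r<n-k$ and $rk\le m$. We first show that $\Sigma=H'$. If $rk=m$, then $\Sigma$ has interior points by Lemma \ref{count}, so the algebraic condition $\rk T_{u}\le r$ holds for all $u$. Then $\ker T_{u}$ contains some $X\in\GG_{k}(H)$, and $u\in\Sigma$ by \eqref{Tu}. If $rk<m$, then either hypothesis gives $n\ge rk+2\ge 2r+k$. For $u,v\in\Sigma$ the subspace $\ker T_{u}\cap\ker T_{v}$ contains some $X\in\GG_{k}(H)$, and $u+v\in E_{X}^{\perp}$. So $\Sigma$ is a subspace, and again $\Sigma=H'$.

It follows that $T_{u}\ge 0$ for all $u$, and so $L(xx^{*})\ge 0$ for all $x$. Let $\rk T_{u}=r$ and $0\ne x\in\ker T_{u}$. For $v\in H'$ and real $t$, write
$$T_{u+tv}=T_{u}+tC_{v}+t^{2}T_{v}.$$
This operator has rank $r$ for small $t$, so there is a smooth curve $x_{t}\in\ker T_{u+tv}$ starting at $x$. Differentiation gives $C_{v}x\in\im T_{u}$. Thus the condition $C_{v}x=0$ defines a real subspace of codimension at most $2r$ in $H'$. For $v$ in this subspace,
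$$0=\langle T_{u+tv}x,x_{t}\rangle=t^{2}\langle T_{v}x,x_{t}\rangle,$$
whence $\langle T_{v}x,x\rangle=0$ and $L(xx^{*})v=0$. Therefore $\rk L(xx^{*})\le r$.

The vectors $x$ just considered form an open set. Indeed, take $X\in\GG_{k}(H)$ with $x\in X\subset\ker T_{u}$. Any $x'$ near $x$ lies in some $X'$ near $X$. The vector $u'=u-L(P_{X'})u$ is near $u$, so $\rk T_{u'}=r$, and $X'\subset\ker T_{u'}$. We conclude that $\rk L(xx^{*})\le r$ for all $x\in H$.

For orthonormal $x_{1},\dots,x_{k}$, the positive operators $L(x_{i}x_{i}^{*})$ add up to a projection of trace $m\ge rk$. Each of them is at most $\Id$ and has rank at most $r$. So each is a projection of rank $r$, and they are mutually orthogonal. Since $k\ge 2$, Lemma \ref{jordan} applies.
\end{proof}

\begin{lemma}\label{types}
If $m<n$, then every vector of $\Sigma$ is of the first or the second type.
\end{lemma}

\begin{proof}
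Suppose that $\lambda_{1}<\lambda_{k+1}$ and $\lambda_{k}<\lambda_{n}$ for some $u\in\Sigma$. The pairs $(1,j)$ and $(i,n)$ contribute $n-1$ to $\rho(u)$. By Lemma \ref{count}, $m=n-1\ge 3$, no other pair contributes, and $u$ is an interior point of $\Sigma$. So on a non-empty open set ${\mathcal O}\subset H'$ we have
$$\lambda_{1}<\lambda_{2}=\dots=\lambda_{n-1}<\lambda_{n},\qquad \lambda_{1}=(1-k)\lambda_{2}.$$

{\it Step 1.} Regard the characteristic polynomial of $T_{u}$ as a polynomial over the field of real rational functions of $u$. Its monic greatest common divisor with its derivative has polynomial coefficients, by Gauss's lemma. At generic points of ${\mathcal O}$ this divisor equals $(t-\lambda_{2})^{n-3}$. Hence $\lambda_{2}$ agrees on ${\mathcal O}$ with a polynomial $\mu(u)$. It satisfies $\mu(cu)=|c|^{2}\mu(u)$, so it is a Hermitian form. Put
$$R_{u}=T_{u}-\mu(u)\Id,\qquad \eta(u)=k\mu(u),\qquad \xi(u)=\tr R_{u}+\eta(u).$$
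The eigenvalues of $R_{u}$ are $-\eta(u),0,\dots,0,\xi(u)$ for $u\in{\mathcal O}$. This is a polynomial identity, so it holds for all $u$. The sums of $k$ eigenvalues of $T_{u}$ are $0$, $\eta(u)$, $\xi(u)$ and $\eta(u)+\xi(u)$. By \eqref{Tu}, they lie between $0$ and $\|u\|^{2}$, and the last one equals $\|u\|^{2}$ for $u\in E_{X}$. The positive semidefinite form $\|u\|^{2}-\eta(u)-\xi(u)$ thus vanishes on a spanning set, and so it is zero.

Let $G$ be the operator on $H'$ corresponding to the form $\eta$, and put $L_{0}(A)=L(A)-k^{-1}\tr(A)G$. Then $\langle L_{0}(A)u,u\rangle=\tr(R_{u}A)$. For a projection $P$ of any rank, the operator $F(P)=G+L_{0}(P)$ satisfies
$$0\le F(P)\le\Id,\qquad F(\Id-P)=\Id-F(P).$$
If $P$ has rank $k$, then $F(P)=L(P)$. Since $\tr L(A)=\frac{m}{k}\tr A$, the trace of $F(P)$ is an affine function $\tau$ of the rank of $P$, and $\tau(k)=m$.

{\it Step 2.} For $u\in{\mathcal O}$ let $P(u)\in\PP_{1}(H)$ be the spectral projection of $T_{u}$ for $\lambda_{1}$. Then $F(P(u))u=0$. Shrinking ${\mathcal O}$, we may assume that $u\mapsto P(u)$ has constant real rank $\nu\le 2(n-1)=2m$. The kernel of $F(P(u))$ contains a level set of this map, so
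$$\tau(1)\le\rk F(P(u))\le\nu/2\le m.$$
The same argument, with the complement of the spectral projection for $\lambda_{n}$, gives $\tau(n-1)\le m$. As $1<k<n-1$, the function $\tau$ is identically $m$. In particular, $\dim H'=2m$, and the displayed inequalities are equalities. So $F(P)$ is a projection for an open set of $P\in\PP_{1}(H)$. By analyticity, it is a projection for all $P$ of rank $1$, and hence also for all $P$ of rank $n-1$.

Fix an orthonormal basis of $H$. The mean of $\tr F(P)^{2}$ over the coordinate projections of rank $l$ is a polynomial in $l$ of degree at most $2$. It equals $m$ for $l=1,k,n-1$, and therefore for $l=0$. Thus $\tr G^{2}=m=\tr G$, and $G$ is a projection of rank $m$.

{\it Step 3.} Put $H_{0}=\ker G$ and $H_{1}=\im G$. Both spaces have dimension $m\ge 3$. The rules $uu^{*}\mapsto R_{u}$ on $H_{0}$ and $ww^{*}\mapsto -R_{w}$ on $H_{1}$ define linear operators $M_{i}:\Fs(H_{i})\to\Fs(H)$ which preserve rank one projections. By the previous section, each $M_{i}$ is constant on $\PP_{1}(H_{i})$ or equals $L_{U_{i}}$ for an isometry $U_{i}:H_{i}\to H$.

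The operator $\tilde L(A)=L_{0}(A)+\tr(A)G$ satisfies (L1) with $k=1$. Let $x$ be a unit vector orthogonal to the images of all $R_{u}$, $u\in H_{0}$. The projection $\tilde L(xx^{*})$ vanishes on $H_{0}$, so it equals $G$. By \eqref{norms}, the operators $D_{y}:H_{0}\to H_{1}$ associated with $\tilde L$ at the base point $x$ satisfy
$$\|D_{y}u\|^{2}=\langle R_{u}y,y\rangle,\qquad \|D_{y}^{*}w\|^{2}=-\langle R_{w}y,y\rangle.$$

Suppose that $M_{0}$ has the constant value $ee^{*}$. Then any unit $x\perp e$ may be used, and $D_{e}$ is unitary. So $\tilde L(xe^{*}+ex^{*})^{2}=\Id$ for all such $x$. A real orthonormal basis of $e^{\perp}$ now gives $2m$ anticommuting involutions on $H'$. The complex Clifford algebra on $2m$ generators is the algebra of $2^{m}\times 2^{m}$ matrices, so $2^{m}$ divides $\dim H'=2m$. This is impossible for $m\ge 3$.

Suppose that $M_{0}=L_{U_{0}}$, and take $x\perp U_{0}(H_{0})$. For non-zero $y\perp x$, the operator $D_{y}$ has rank one and $\im D_{y}^{*}={\mathbb C}U_{0}^{*}y$. Then $D_{y}D_{y}^{*}$ is not a scalar operator, so $M_{1}=L_{U_{1}}$ and $\im D_{y}={\mathbb C}U_{1}^{*}y$. In particular, $U_{0}^{*}$ and $U_{1}^{*}$ are injective on $x^{\perp}$. For linearly independent $y,y'\perp x$, the operator $D_{y+y'}=D_{y}+D_{y'}$ therefore has rank two, a contradiction.
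\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $L$ is reduced. By Lemma \ref{types} and $(*)$, Lemma \ref{first} applies to $L$ or to $L'=LL^{\perp}_{n-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} for $k\ge 2$]
Since $1\le m<n-k$, Theorem \ref{th3} applies. If $L=L'L^{\perp}_{k}$ and $L'$ involves $r$ isometries, then $r(n-k)\le m$. So $r=0$, and $L$ is a constant term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $M\subset H$ be a subspace of finite dimension greater than $2k+m$. By Theorem \ref{th2}, the restriction of $L$ to the operators supported on $M$ has the form \eqref{pm}, with some $L_{M}^{+},L_{M}^{-},W_{M}$. If $M\subset M'$, then Lemma \ref{unique} shows that $W_{M}=W_{M'}$ and that $L_{M'}^{\pm}$ extend $L_{M}^{\pm}$. Any two operators of finite rank are supported on a common $M$. So the maps $L_{M}^{\pm}$ combine to a $*$-homomorphism and a $*$-anti-homomorphism on all operators of finite rank, and \eqref{pm} holds on $\Fs(H)$.
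\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{th1} and \ref{th2}, we only need to check that the operators of Examples \ref{ex2} and \ref{ex3} are not standard. For $k\ge 2$ those of Example \ref{ex2} do not preserve positivity. Let $k=1$. By Lemma \ref{unique}, we may discard the constant term. A standard form would then give isometries $U_{i}:H\to H$, of which there are $n-1$ in Example \ref{ex2} and $n-2$ in Example \ref{ex3}. Add $\Id$ to this list in the first case, and $\Id,J$ in the second. We get $n\ge 3$ bijective isometries whose values at any vector are mutually orthogonal. Two of them are both linear or both conjugate-linear. By polarization they have orthogonal images, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
If $n$ is infinite, then $L$ has the form \eqref{std}. For any $X\in\GG_{k}(H)$ there is $X'\in\GG_{k}(H)$ such that all $U_{i}(X')$ are orthogonal to $E_{X}$. Then $\dim(E_{X}\cap E_{X'})=m-rk$, so $r\le 1$. From now on $n$ is finite and $L$ is reduced.

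Let $k=1$. Any two distinct subspaces $E_{X}$ meet in dimension $m-1$. By the usual description of the cliques of a Grassmann graph (see \cite[Section 3]{Pankov}), they all contain one $(m-1)$-dimensional subspace or all lie in one $(m+1)$-dimensional subspace. Thus $m=1$ or $\dim H'=m+1$. The claim follows from Theorem \ref{th2} with $k=m=1$, applied to $L$ or to $A\mapsto\tr(A)\Id-L(A)$, respectively.

Let $k\ge 2$ and $u\perp E_{X}$. Take a basis $e_{1},\dots,e_{n}$ as in the proof of Lemma \ref{count}, and let $X'$ be spanned by any $k$ of the vectors $e_{k+1},\dots,e_{n}$. The subspace $E_{X}\cap E_{X'}$ is the eigenspace of $L(P_{X+X'})$ for the eigenvalue $2$, so it lies in $E_{Z}$ for all $Z\in\GG_{k}(X+X')$. Restrict $L$ to $X+X'$ and subtract this constant term. By (L3) and Lemma \ref{count}, there are at most $k$ pairs $(i,j)$ with $i\le k$, $e_{j}\in X'$ and $\lambda_{i}<\lambda_{j}$.

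Choose $X'$ containing $e_{n-1}$ and $e_{n}$. If $u$ had neither type, there would be at least $2k-1$ such pairs. If $u$ had the first type and $\lambda_{n-1}>\lambda_{1}$, or the second type and $\lambda_{2}<\lambda_{n}$, there would be at least $2k$. So, by $(*)$, Lemma \ref{first} applies with $r=1$ to $L$ or to $LL^{\perp}_{n-k}$.
\end{proof}

\end{document}
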